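\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\newcommand{\EX}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\tilde O}
\newcommand{\too}{\tilde o}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tri}{tri}

\title{The largest high-order components of random hypergraphs\\ throughout the subcritical regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the random graph with edge probability $(1-\eps)/n$, the largest components are trees, and their limit law is known whenever $\eps^3n\to\infty$. Cooley, Fang, Del Giudice and Kang studied the corresponding problem for the $j$-connected components of the random $k$-uniform hypergraph, assuming $\eps^4n^j\to\infty$ and $\eps^2n^{k-j}/\log n\to\infty$.

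We solve this problem for all $1\le j<k$ under the single condition $\eps^3n^j\to\infty$. We find the asymptotic distribution of the sizes of the largest components; as $\eps\to0$ they converge to a Poisson process, and the largest has Gumbel fluctuations. For $j\ge4$ the critical probability has to be shifted away from its branching process value. We also determine the structure of these components. For $j\ge2$ they are hypertrees with high probability if and only if $\eps^2n/\log n\to\infty$. Their nullity is compound Poisson at this threshold and satisfies a law of large numbers beyond it. This also corrects the earlier statement in part of its range.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

The subcritical phase of the random graph $\mathcal G(n,p)$ is well understood through the work of Erd\H os and R\'enyi \cite{ER}, Bollob\'as \cite{Bol} and \L uczak \cite{Luc}. If $p=(1-\eps)/n$ with $\eps\to0$ and $\eps^3n\to\infty$, then the largest components are trees with high probability (\emph{whp}, that is, with probability tending to $1$). They have about $2\eps^{-2}\log(\eps^3n)$ vertices, with fluctuations of order $\eps^{-2}$. The condition $\eps^3n\to\infty$ excludes only the critical window. We seek an equally complete description for high-order components of random hypergraphs.

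Fix integers $1\le j<k$. The random hypergraph $\cH=\cH^k(n,p)$ contains each $k$-subset of $[n]$ as a hyperedge independently with probability $p$. Its \emph{incidence graph} joins each hyperedge to the $j$-sets that it contains. The components of this bipartite graph are the \emph{$j$-components} of $\cH$, or simply its components. A cycle of the incidence graph through $\ell$ hyperedges is a \emph{wheel} of length $\ell$. Put
\[
c_0=\binom kj-1,\qquad N=\binom nj,\qquad D=\binom{n-j}{k-j},\qquad p_0=\frac1{c_0D}.
\]
The \emph{size} $|\cC|$ of a component is its number of hyperedges, and the \emph{order} $v(\cC)$ is its number of $j$-sets. The \emph{nullity}
\[
\nu(\cC)=1+c_0|\cC|-v(\cC)
\]
is the dimension of its cycle space, and $\cC$ is a \emph{hypertree} if $\nu(\cC)=0$. Let $\cL_1,\cL_2,\dots$ be the components in order of decreasing size, with ties broken by any fixed rule, and let $L_i=|\cL_i|$. For $0<\eps<1$ write
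\[
\delta=-\eps-\log(1-\eps),\qquad \lambda=\eps^3N .
\]

The main theorem of Cooley, Fang, Del Giudice and Kang \cite[Theorem~1.3]{CFDK} concerns $p=(1-\eps)p_0$ with
\begin{equation}\label{eq:old}
\eps^4n^j\to\infty\qquad\text{and}\qquad \eps^2n^{k-j}/\log n\to\infty .
\end{equation}
It states that, for fixed $i$, whp $\cL_i$ is a hypertree, and that
\begin{equation}\label{eq:formula}
L_i=\delta^{-1}\Big(\log\lambda-\frac52\log\log\lambda+O_p(1)\Big),
\end{equation}
where $O_p(1)$ is a term bounded in probability. As those authors point out, the expected condition is $\eps^3n^j\to\infty$ rather than \eqref{eq:old}. This leaves two questions.
\begin{itemize}
\item[(a)] Does \eqref{eq:formula} hold in the whole range $\eps^3n^j\to\infty$, and what is the law of the $O_p(1)$ term?
\item[(b)] Are the largest components hypertrees in this range? If not, how large is their nullity?
\end{itemize}
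The nullity of subcritical components is also asked about in the concluding remarks of \cite{CKKshort}.

\subsection{Main results}

Let $\cC_x$ be the component of a $j$-set $x$. The \emph{susceptibility} $\chi(p)=\EX v(\cC_x)$ increases strictly and continuously from $1$ to $N$. Following Borgs, Chayes, van der Hofstad, Slade and Spencer \cite{BCHSS}, we define the critical probability $p_c$ by
\[
\chi(p_c)=N^{1/3}.
\]
We shall see that $p_c/p_0=1+O(N^{-1/3})$ for $j\le3$, whereas $p_c/p_0=1+\Theta(1/n)$ for $j\ge4$. Set
\[
d_t=N\,\frac{(c_0t+1)^{t-2}}{t!}\Big(\frac{1-\eps}{c_0}\Big)^te^{-(1-\eps)(t+1/c_0)},\qquad
\mu_s=\sum_{t\ge s}d_t,\qquad \kappa=\frac1{4\sqrt\pi\,c_0^2}.
\]

\begin{thm}\label{thm:size}
Let $1\le j<k$, let $0<\eps=\eps(n)<1$ satisfy $\eps^3n^j\to\infty$, and let $p=(1-\eps)p_c$.
\begin{itemize}
\item[(1)] For every fixed $i$, we have $\sup_{s\ge1}\big|\Pr(L_i<s)-\Pr(\Po(\mu_s)<i)\big|\to0$.
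\item[(2)] If $\limsup\eps<1$, then \eqref{eq:formula} holds for every fixed $i$.
\item[(3)] If $\eps\to0$, then $\big(\delta L_i-\log\lambda+\frac52\log\log\lambda\big)_{i\ge1}$ converges in finite-dimensional distributions to the decreasing sequence of points of a Poisson process on $\mathbb R$ with intensity $\kappa e^{-\sigma}d\sigma$. In particular,
\[
\Pr\Big(\delta L_1\le\log\lambda-\frac52\log\log\lambda+\sigma\Big)\to\exp(-\kappa e^{-\sigma}).
\]
\end{itemize}
\end{thm}

The structure of the largest components is governed by the parameter
\[
\alpha=\frac{\log\lambda}{\delta n},
\]
which is asymptotically $L_1/n$. For $j\ge2$ define
\[
a_1=\frac{j(k-j)^3}{2(c_0-k+j)},\qquad
a_2=\begin{cases}\dfrac{(k-j)^2(2c_0+1-j)}{2(j+1)c_0}&\text{if }k\ge j+2,\\[2mm] 0&\text{if }k=j+1.\end{cases}
\]

\begin{thm}\label{thm:structure}
In the setting of Theorem~\ref{thm:size}, suppose that $\limsup\eps<1$ and fix $m$. Whp every wheel in $\cL_1,\dots,\cL_m$ has length $O(\log n)$. Moreover:
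\begin{itemize}
\item[(1)] If $j=1$ or $\alpha\to0$, then whp $\cL_1,\dots,\cL_m$ are hypertrees.
\item[(2)] If $j\ge2$ and $\alpha\to\alpha_0\in(0,\infty)$, then $\nu(\cL_1),\dots,\nu(\cL_m)$ converge jointly in distribution to independent copies of $\Po(a_1\alpha_0)+j\Po(a_2\alpha_0)$, the two Poisson variables being independent.
\item[(3)] If $j\ge2$ and $\alpha\to\infty$, then $\nu(\cL_i)/\alpha\to a_1+ja_2$ in probability for each $i\le m$.
\end{itemize}
\end{thm}

Since $\alpha=o(1/\delta)$, the order of $\cL_i$ is $1+c_0L_i-o(1/\delta)$ whp, so the estimates for sizes carry over to orders. We can also say exactly when the two conclusions of \cite{CFDK} hold if $\eps$ is measured from $p_0$.

\begin{coro}\label{cor:p0}
Let $p=(1-\eps)p_0$, where $\eps^3n^j\to\infty$ and $\limsup\eps<1$, and fix $i$.
\begin{itemize}
\item[(1)] Formula \eqref{eq:formula} holds if and only if $j\le3$ or $\eps=\Omega(n^{-1}\log n)$.
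\item[(2)] Whp $\cL_i$ is a hypertree if and only if $j=1$ or $\eps^2n/\log n\to\infty$.
\end{itemize}
If $j\le3$ or $\eps n/\log n\to\infty$, then Theorem~\ref{thm:size}(3) and Theorem~\ref{thm:structure} hold with $p_0$ in place of $p_c$.
\end{coro}

Thus \cite[Theorem~1.3]{CFDK} needs a correction in part of the range \eqref{eq:old}. The hypertree assertion fails, for example, when $(k,j)=(5,3)$ and $\eps=n^{-3/5}$. The size formula fails when $(k,j)=(8,5)$ and $\eps=1/n$. The discrepancy can be traced to \cite[Lemma~5.1]{CFDK}, which bounds the number of possible wheels of length $\ell$ by $O(p_0^{-\ell}/\ell)$. For fixed $\ell\ge3$, the wheels whose hyperedges share $j-1$ vertices already number $\Omega(n^{j-1}p_0^{-\ell})$; see \eqref{eq:simple} below. These remarks refer to the arXiv version of October 2018, and we make no claim about other versions.

\subsection{Related work}

For $j=1$, sharp subcritical results are due to Karo\'nski and \L uczak \cite{KL} and to Bollob\'as and Riordan \cite{BR}; our contribution concerns $j\ge2$. The threshold for general $j$ was found by Cooley, Kang and Person \cite{CKP} and by Lu and Peng \cite{LP}. Cooley, Kang and Koch \cite{CKK,CKKshort} determined the order of the giant component and conjectured that the critical window has width $n^{-j/3}$. The most precise earlier subcritical result that we know for $j\ge2$ is that of \cite{CFDK}.

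Our methods come from percolation. On transitive graphs satisfying the triangle condition, the largest slightly subcritical cluster was determined up to a constant factor in \cite{BCHSS} and by Hulshof and Nachmias \cite{HN}. A shift of the critical point similar to ours occurs on Hamming graphs \cite{FHHH}. We use the tree-graph and differential inequalities of Aizenman and Newman \cite{AN}, and a functional form of the van den Berg--Kesten inequality \cite{BK,GR}. Our main step splits a three-point function at its branch point. Such factorisations are known for critical percolation on high-dimensional lattices, from work of Hara and Slade \cite{HS} and more recently \cite{BH,CCHS}. We need a version with exponentially growing weights, since the largest components lie far out in the tail of the size distribution.

\section{Proofs of Theorems~\ref{thm:size} and~\ref{thm:structure}}\label{sec:main}

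Throughout, $n$ is large, and $C,c$ denote positive constants independent of $n$ and $p$ that may change from line to line. We write
\[
\beta=p/p_0,\qquad \Lambda=\log\lambda,\qquad s(\sigma)=\delta^{-1}\big(\Lambda-\tfrac52\log\Lambda+\sigma\big).
\]
Stirling's formula gives $d_t\sim(2\pi)^{-1/2}c_0^{-2}e^{\eps/c_0}Nt^{-5/2}e^{-\delta t}$ as $t\to\infty$. Hence, for fixed $\sigma$,
\begin{equation}\label{eq:mu}
\mu_{s(\sigma)}=\Theta(e^{-\sigma})\ \text{ if }\limsup\eps<1,\qquad \mu_{s(\sigma)}\to\kappa e^{-\sigma}\ \text{ if }\eps\to0,
\end{equation}
where the implicit constants do not depend on $\sigma$.

The theorems follow from four lemmas, which are proved in Sections~\ref{sec:chi}--\ref{sec:wheels} using the tools of Section~\ref{sec:tools}.

\begin{lem}\label{lem:chi}
We have $p_c/p_0=1+O(n^{-1}+N^{-1/3})$, and $p_c/p_0\ge1+c/n$ if $j\ge4$. Uniformly for $0<\eps\le1$, the susceptibility $\chi=\chi((1-\eps)p_c)$ satisfies
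\[
\chi=O(1/\eps)\qquad\text{and}\qquad 1/\chi=(1+O(1/n))\eps+O(N^{-1/3}).
\]
\end{lem}

In the other three lemmas, $\eps$ and $p$ are as in Theorem~\ref{thm:size}.

\begin{lem}\label{lem:far}
If $\eps\ge n^{-1/10}$, then parts (1) and (3) of Theorem~\ref{thm:size} hold. If also $\limsup\eps<1$, then for fixed $\sigma$ whp all components of size at least $s(\sigma)$ are hypertrees.
\end{lem}

\begin{lem}\label{lem:near}
If $\eps\le n^{-1/10}$, then part (3) of Theorem~\ref{thm:size} holds.
\end{lem}

\begin{lem}\label{lem:wheels}
If $\eps\le n^{-1/10}$, then the conclusions of Theorem~\ref{thm:structure} hold.
\end{lem}

\begin{proof}[Proof of Theorems~\ref{thm:size} and~\ref{thm:structure}]
By passing to subsequences, we may assume that $\eps$ stays on one side of $n^{-1/10}$. For $\eps\le n^{-1/10}$, part (1) of Theorem~\ref{thm:size} follows from part (3), \eqref{eq:mu} and monotonicity in $s$. In both ranges, part (2) follows from part (1) and \eqref{eq:mu}. For $\eps\ge n^{-1/10}$ we have $\alpha\to0$, and Theorem~\ref{thm:structure} follows from Lemma~\ref{lem:far} by letting $\sigma\to-\infty$. The remaining assertions are the lemmas themselves.
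\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:p0}]
Write $p=(1-\eps')p_c$, and use primes for the quantities defined from $\eps'$. If $j\le3$, then $\delta'/\delta$ and $\lambda'/\lambda$ are $1+O(\lambda^{-1/3})$ by Lemma~\ref{lem:chi}, so $\delta(s(0)-s'(0))\to0$.

If $j\ge4$, then $\eps'-\eps=\Theta(1/n)$ is positive, so again $\lambda'\to\infty$. Along a subsequence on which $\eps n$ is bounded, $\limsup s'(0)/s(0)<1$, and \eqref{eq:formula} fails. If $\eps n\to\infty$, then $\delta'\sim\delta$ and
\[
\delta(s(0)-s'(0))=\Theta\Big(\frac{\log n}{\eps n}\Big)+o(1).
\]
This proves (1) and the last assertion. For $j\ge2$, the condition $\alpha'\to0$ is equivalent to $\eps'^2n/\log n\to\infty$. As $\eps'=\eps+O(n^{-2/3})$ and $a_1>0$, part (2) follows from Theorem~\ref{thm:structure}, applied along subsequences.
\end{proof}

\section{Weighted connection probabilities}\label{sec:tools}

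The letters $x,y,u,w$ denote $j$-sets, and $K$ denotes a $k$-set. Matrices are indexed by $j$-sets and are compared entrywise. Let $P(x,y)=p_0\#\{K:K\supseteq x\cup y\}$ for $x\ne y$, and $P(x,x)=0$. This matrix is symmetric and stochastic. For $a\ge1$ put
\[
\Gamma_a(x,y)=n^{-|x\setminus y|}+a/N .
\]
We shall repeatedly use the bounds
\begin{equation}\label{eq:Gamma}
p_0\#\{K:K\supseteq x\cup y\}\le C\Gamma_1(x,y),\qquad \Gamma_a\Gamma_{a'}\le C\Gamma_{aa'},\qquad \Gamma_a(x,y)\le\frac1n+\frac aN\quad(x\neq y).
\end{equation}
For the second, note that there are $O(n^i)$ sets $u$ with $i$ vertices outside $x\cup y$, and that each has $|x\setminus u|+|u\setminus y|\ge i+|x\setminus y|$. So the matrix $G=(n^{-|x\setminus y|})$ satisfies $G^2\le CG$. It also has bounded row sums, which takes care of the other terms.

A \emph{link} is an event of one of three kinds:
\begin{itemize}
\item $\{x\lr y\}$, that $x$ and $y$ are joined by a path in the incidence graph;
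\item $\{x\lr_Ry\}$, that they are joined by a path with at most $R$ hyperedges;
\item $\{K\in\cH\}$.
\end{itemize}
Its \emph{root} is $x$ in the first two cases and any $j$-subset of $K$ in the third. For $\theta\ge0$, the \emph{weight} of a link $E$ with root $x$ is $\EX[e^{\theta|\cC_x|};E]$. We denote the three kinds of weight by $\tau(x,y)$, $\tau_R(x,y)$ and $q$, and put
\[
g=\EX e^{\theta|\cC_x|},\qquad f=\sum_y\tau(x,y)=\EX\big[v(\cC_x)e^{\theta|\cC_x|}\big],\qquad f_R=\sum_y\tau_R(x,y),\qquad b=q/p_0 .
\]
These are functions of $\theta$, and primes on them denote derivatives in $\theta$. At $\theta=0$ we have $g=1$, $f=\chi$ and $b=\beta$. As usual, $E_1\circ\dots\circ E_m$ is the event that the $E_i$ are witnessed by disjoint sets of hyperedges.

\begin{lem}\label{lem:BK}
Let $E_1,\dots,E_m$ be links with roots $x_1,\dots,x_m$ and weights $\omega_1,\dots,\omega_m$. Let $X$ be the number of hyperedges in $\bigcup_i\cC_{x_i}$. Then, for $\theta\ge0$,
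\[
\EX[e^{\theta X};E_1\circ\dots\circ E_m]\le\prod_i\omega_i,\qquad
\EX[Xe^{\theta X};E_1\circ\dots\circ E_m]\le\Big(\prod_i\omega_i\Big)' .
\]
\end{lem}

\begin{proof}
We use the splitting argument of \cite{BK}. Let $\Psi(H_1,\dots,H_m)$ be increasing in each of the hypergraphs $H_i$, and let $\cH_1,\dots,\cH_m$ be independent copies of $\cH$. For a family $S$ of $k$-sets, let $\Psi_S$ be the maximum of $\Psi(H_1,\dots,H_m)$ subject to two conditions: $H_i\cap S=\cH_i\cap S$, and the $H_i\setminus S$ are disjoint subsets of $\cH$.

Take $K\notin S$ and condition on the states of all other $k$-sets in all the hypergraphs. Let $\psi_0$ be the maximum when no $H_i$ receives $K$, and $\psi_i\ge\psi_0$ the maximum when only $H_i$ does. The conditional mean of $\Psi_S$ is $(1-p)\psi_0+p\max_i\psi_i$. That of $\Psi_{S\cup\{K\}}$ is at least $(1-p)\psi_0+p\psi_i$ for every $i$. Adding the $k$-sets one at a time gives $\EX\Psi_\emptyset\le\EX\Psi(\cH_1,\dots,\cH_m)$.

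Apply this to
\[
\Psi=h\Big(\sum_i|\cC_{x_i}(H_i)|\Big)\prod_i\one\{E_i\text{ holds in }H_i\},
\]
with $h(t)=e^{\theta t}$ or $h(t)=te^{\theta t}$. On $E_1\circ\dots\circ E_m$, start with disjoint minimal witnesses $H_i$. While some hyperedge of $\bigcup_i\cC_{x_i}$ is unused, some unused hyperedge contains a $j$-set of some $\cC_{x_i}(H_i)$, and we add it to that $H_i$. At the end $\sum_i|\cC_{x_i}(H_i)|=X$, so $\Psi_\emptyset\ge h(X)$.
\end{proof}

Differentiating a weight marks a hyperedge $K$ of the component. The event $K\in\cC_x$ implies $\{x\lr w\}\circ\{K\in\cH\}$ for some $w\subset K$. Since $Dq=b/c_0$, Lemma~\ref{lem:BK} gives
\begin{equation}\label{eq:gq}
g'\le bf/c_0,\qquad q'\le q\big(1+(c_0+1)bf/c_0\big).
\end{equation}
Similarly, fix a path from $x$ to $y$. A marked hyperedge either lies on this path, or is reached by a branch leaving it at a $j$-set, or by a branch leaving it at a hyperedge through one of the $c_0-1$ other $j$-sets of that hyperedge. The three cases give the tree-graph bound
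\begin{equation}\label{eq:tree}
\tau'\le b\,\tau P\tau+\frac{bf}{c_0}\,\tau^2+\frac{(c_0-1)b^2f}{c_0}\,\tau P\tau .
\end{equation}
The same holds with every $\tau$ replaced by $\tau_R$. Taking row sums, we obtain for $b\le2$ that
\begin{equation}\label{eq:fprime}
f'\le bf^2+\max(1,b^2)f^3,\qquad f_R'\le Cff_R^2 .
\end{equation}

The proof of the next lemma is a version in expectation of the division into jumps and pivots used in \cite{CKP,CKKshort}.

\begin{lem}\label{lem:two}
If $b\le1+1/c_0$ and $g\le2$, then
\[
\tau\le C\Gamma_f,\qquad \tau'\le Cf\Gamma_{f^2},\qquad \EX\big[v(\cC_x)e^{\theta|\cC_x|};x\lr y\big]\le Cf\Gamma_{f^2}(x,y).
\]
\end{lem}

\begin{proof}
Considering the last hyperedge of a path gives $\tau(x,y)\le g\one\{x=y\}+b(\tau P)(x,y)$. For $I\subseteq x$ let $U(I)=\sum_{y\supseteq I}\tau(x,y)$, so that $U(\emptyset)=f$. Suppose that $|I|=i\ge1$. If $u\supseteq I$, then
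\[
\sum_{y\supseteq I}P(u,y)=\frac1{c_0}\left(\binom{k-i}{j-i}-1\right)\le1-\frac1{c_0},
\]
and otherwise this sum is $O(n^{-|I\setminus u|})$. Hence
\[
U(I)\le2+(1-c_0^{-2})U(I)+C\sum_{I'\subsetneq I}n^{-|I\setminus I'|}U(I'),
\]
and $U(I)\le C(1+fn^{-i})$ by induction. By symmetry, $\tau(x,y)$ is the same for all $\binom{n-j}{j-i}$ sets $y$ with $x\cap y=I$. This proves the first bound. The second follows from \eqref{eq:tree} and \eqref{eq:Gamma}, and the third from $v(\cC)\le1+c_0|\cC|$.
\end{proof}

\section{Susceptibility: Proof of Lemma~\ref{lem:chi}}\label{sec:chi}

We follow the scheme of \cite{AN,BCHSS}. In this section $\theta=0$ and $\beta\le\beta_*:=\min(p_c/p_0,1+1/c_0)$. Thus Lemma~\ref{lem:two} applies and $\chi\le N^{1/3}$.

Fix $K$. We have $N\chi=\EX\sum_\cC v(\cC)^2$ and $(c_0+1)\binom nk=ND$, so Russo's formula gives
\[
\frac{d\chi}{d\beta}=\frac1{c_0(c_0+1)}\,\EX\sum_{\cC\ne\cC'}v(\cC)v(\cC').
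\]
The sum is over ordered pairs of components of $\cH-K$, each containing a $j$-subset of $K$. There are $c_0(c_0+1)$ ordered pairs $(x,y)$ of distinct $j$-subsets of $K$.

For an upper bound, condition on the component $\cC_x^-$ of $x$ in $\cH-K$. The pair $(x,y)$ contributes at most $\chi\,\EX[v(\cC^-_x);y\notin\cC^-_x]$. This is at most $\chi(\chi-\tau(x,y))$, because $v(\cC_x^-)\one\{y\notin\cC_x^-\}\le v(\cC_x)-\one\{x\lr y\}$. If $|x\setminus y|=1$, then paths with one hyperedge give $\tau(x,y)\ge c\beta/n$. Hence
\begin{equation}\label{eq:upperchi}
\chi^{-2}\frac{d\chi}{d\beta}\le1-\frac{c\beta}{n\chi}.
\end{equation}

For a lower bound, take any $p_1\le p$ and put $\chi_1=\chi(p_1)$. Given $\cC_x=A$ with $y\notin A$, the component $\cC_y$ is generated by the $k$-sets that contain no $j$-set of $A$. We lower their probability to $p_1$ and subtract the paths from $y$ that would use a forbidden $k$-set. By Lemmas~\ref{lem:BK} and~\ref{lem:two}, the conditional mean of $v(\cC_y)$ is at least
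\[
\chi_1\Big(1-C\sum_{w\in A}\Gamma_{\chi_1}(y,w)\Big).
\]
Taking $C\ge1$ makes this expression negative when $y\in A$. Multiplying by $v(A)$ and averaging, we get
\[
\EX[v(\cC_x)v(\cC_y);x\not\lr y]\ge\chi\chi_1\big(1-C/n-C\chi^2\chi_1/N\big).
\]
To avoid counting a pair of components twice, we discard the event that $\cC_x$ or $\cC_y$ contains a further $j$-subset of $K$. By Lemma~\ref{lem:two} this costs at most $C\chi^2(1/n+\chi^2/N)$.

The choice $\chi_1=\min(\chi,\gamma N^{1/3})$, with $\gamma$ a small constant, now gives $d\chi/d\beta\ge c\chi^2$. The choice $\chi_1=\chi$, together with \eqref{eq:upperchi}, then gives
\[
-\frac{d\beta}{d(1/\chi)}=1+O\Big(\frac1n+\frac{\chi^3}N\Big).
\]
Integrating, we obtain
\[
\beta_*-\beta=(1+O(1/n))\Big(\frac1{\chi(\beta p_0)}-\frac1{\chi(\beta_*p_0)}\Big)+O(N^{-1/3}).
\]
At $\beta=0$ this shows that $\beta_*\le1+o(1)$. So $\beta_*=p_c/p_0$, and $\beta_*=1+O(n^{-1}+N^{-1/3})$. At $\beta=(1-\eps)\beta_*$ it gives the estimate for $1/\chi$. The bound $\chi=O(1/\eps)$ follows from $d\chi/d\beta\ge c\chi^2$.

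Finally, \eqref{eq:upperchi} shows that $\chi\le2$ for $\beta\le1/2$. Integrating \eqref{eq:upperchi} over $[0,\beta_*]$ therefore gives $1-N^{-1/3}\le\beta_*-c/n$, which proves the assertion for $j\ge4$.\qed

\section{Branching process: Proof of Lemma~\ref{lem:far}}\label{sec:far}

We use a Poisson version $\cT$ of the two-type branching process of \cite{CFDK}. It starts from a $j$-set $x$. Each $j$-set $u$ has, independently for each $K\supset u$, a $\Po(-\log(1-p))$ number of children labelled $K$. The children of each of these are the other $c_0$ $j$-subsets of $K$. Put $\bar\beta=-c_0D\log(1-p)=(1+O(1/n))\beta$. By the total progeny formula \cite{Dw}, the number $|\cT|$ of $k$-sets in the process satisfies
\[
\Pr(|\cT|=t)=\pi_t(\bar\beta),\qquad\text{where}\qquad \pi_t(a)=\frac{(c_0t+1)^{t-1}}{t!}\Big(\frac a{c_0}\Big)^te^{-a(t+1/c_0)}.
\]

Call a connected hypergraph of size $t$ \emph{free} if it spans $j+(k-j)t$ vertices of $[n]$. A free hypergraph is a hypertree. Call $\cT$ free if each of its $k$-sets introduces $k-j$ unused vertices. Given the shape of $\cT$, each label is uniform among the $k$-sets containing its parent. So, given $|\cT|=t$, the process is free with probability $1-O(t^2/n)$. We explore $\cC_x$ breadth first, answering each new query by the corresponding variable of $\cT$. In this coupling
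\begin{equation}\label{eq:coupling}
|\cC_x|\le|\cT|,\qquad\text{and $\cC_x$ is free whenever $\cT$ is.}
\end{equation}

Now let $\eps\ge n^{-1/10}$ and $t_0=\lfloor n^{1/4}\rfloor$. Lemma~\ref{lem:chi} gives $\bar\beta=(1-\eps)(1+O(n^{-1/3}))$. Hence $N\pi_t(\bar\beta)\sim(c_0t+1)d_t$ uniformly for $t\le t_0$. By a Chernoff bound,
\[
\Pr(|\cT|>t_0)\le\Pr\big(\Po(\bar\beta(t_0+1/c_0))>t_0\big)\le\exp(-cn^{1/20}).
\]
Also $\mu_{t_0+1}=o(1)$. Call a component \emph{good} if it is free and has size at most $t_0$. By \eqref{eq:coupling}, the expected number of components of size at least $s$ that are not good is at most
\begin{equation}\label{eq:notgood}
o(1)+\sum_{s\le t\le t_0}O(t^3/n)\,d_t=o(1+\mu_s).
\end{equation}

Give each free hypergraph of size $t\le t_0$ the mass $p^t(1-p)^{D(c_0t+1)}$. If it contains $x$, this is $1+o(1)$ times the probability that $\cT$ produces it. So the total mass of the free hypergraphs of size $t$ is $(1+o(1))d_t$.

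Fix $r$, and consider $r$ such hypergraphs, no two sharing a $j$-set. Two distinct $j$-sets lie in $O(D/n)$ common $k$-sets. Therefore the probability that all $r$ are components is $1+O(t_0^2/n)$ times the product of their masses. By symmetry, a proportion $1-O(t_0^2/n)$ of all $r$-tuples with given sizes are even vertex-disjoint. It follows that the expected number of $r$-tuples of distinct good components, of sizes at least $s_1,\dots,s_r\ge1$ respectively, is $(1+o(1))\prod_i(\mu_{s_i}-o(1))$.

If $\mu_s$ has a finite limit, the method of factorial moments and \eqref{eq:notgood} show that the number of components of size at least $s$ is asymptotically $\Po(\mu_s)$, and that whp they are all good. If $\mu_s\to\infty$, this number tends to infinity in probability by Chebyshev's inequality. Taking subsequences proves part (1). By \eqref{eq:mu}, the same estimates with $s_i=s(\sigma_i)$ give part (3) and the hypertree assertion.\qed

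\section{Sizes near the critical window: Proof of Lemma~\ref{lem:near}}\label{sec:near}

From now on $\eps\le n^{-1/10}$ and $\chi=\chi(p)$. We write $\tO(X)$ for a quantity that is $O(\Lambda^AX)$ for some fixed $A$, and $\too(X)$ for one that is $O(\Lambda^{-A}X)$ for every fixed $A$. As $\Lambda=O(\log n)$, every fixed negative power of $n$, $\chi$ or $\lambda$ is $\too(1)$. Lemma~\ref{lem:chi} gives
\[
\eps\chi=1+\too(1),\qquad 2\chi^2\delta=1+\too(1),\qquad N\sim\lambda\chi^3,\qquad \beta=1+O(n^{-1/10}).
\]
Put
\[
\theta_0=\frac{1-1/\Lambda}{2\chi^2},\qquad\theta_1=\frac{1-1/(2\Lambda)}{2\chi^2}.
\]
For fixed $\sigma$ we have $e^{-\theta_0s(\sigma)}=\tO(1/\lambda)$. Hence, for every $X\ge0$,
\begin{equation}\label{eq:markov}
\one\{X\ge s(\sigma)\}\le\tO(\chi/N)\,Xe^{\theta_0X}.
\end{equation}

We show that $f$, as an entire function, almost solves $f'=f^3$. Fourier inversion then gives the expected number of large components, and a decoupling estimate gives the higher factorial moments.

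\begin{lem}\label{lem:apriori}
For $0\le\theta\le\theta_1$ we have $\chi\le f\le2\sqrt\Lambda\,\chi$, and both $b$ and $g$ are $1+O(n^{-1/11})$. In particular, Lemma~\ref{lem:two} applies and $f'\le(1+\too(1))f^3$.
\end{lem}

\begin{proof}
Increase $\theta$ from $0$. As long as $f\le2\sqrt\Lambda\chi$ and $b\le2$, \eqref{eq:gq} shows that $b-\beta$ and $g-1$ are $O(\sqrt\Lambda/\chi)$. Then \eqref{eq:fprime} gives $f'\le(1+O(n^{-1/11}))f^3$, so
\[
f^{-2}\ge\chi^{-2}-2\theta_1(1+O(n^{-1/11}))\ge\frac1{3\Lambda\chi^2}.
\]
By continuity, neither of the two conditions can fail on $[0,\theta_1]$.
\end{proof}

\subsection{Decoupling}\label{sec:decouple}

Let $x_1,\dots,x_m$ be distinct $j$-sets. Let $F$ be a possibly empty family of $k$-sets all of whose $j$-subsets are among the $x_i$. Take independent copies $\cH_1,\dots,\cH_m$ of $\cH$, and let $A_i$ be the component of $x_i$ in $\cH_i$. Define $B_i\subseteq A_i$ successively as the component of $x_i$ in $\cH_i$ after deleting $F$ and all hyperedges containing a $j$-set of $B_1\cup\dots\cup B_{i-1}$. Let $\cE$ be the event that $x_i\notin B_h$ whenever $h<i$.

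Exposing components one at a time shows that $(B_i)_i$, restricted to $\cE$, has the same law as the components of the $x_i$ in $\cH-F$, restricted to the event that they are distinct. For $S\subseteq[m]$ put
\[
W=\prod_{i\in S}v(A_i)\prod_{i\le m}e^{\theta|A_i|},\qquad
\xi=\one_{\cE^c}+\sum_{i\in S}\frac{v(A_i)-v(B_i)}{v(A_i)}+\sum_{i\le m}\frac{|A_i|-|B_i|}{\chi^2}.
\]

\begin{lem}\label{lem:decouple}
For fixed $m$ we have $\EX[W\xi]=\too(\chi^{|S|})$, uniformly in the $x_i$, in $F$ and in $\theta\in[0,\theta_1]$.
\end{lem}

\begin{proof}
Let $\widehat\Pr$ be the measure with density $W/\EX W$; under it the $\cH_i$ remain independent. As $\EX W=\tO(\chi^{|S|})$, we need to show that $\widehat\EX\xi=\too(1)$. By Lemma~\ref{lem:two}, $\widehat\Pr(w\in A_h)\le C\Gamma_{f^2}(x_h,w)$ for every $h$. In particular $\widehat\Pr(\cE^c)=\too(1)$.

Fix $i$, and call a $k$-set \emph{blocked} if it contains a $j$-set of some $A_h$ with $h\ne i$. This does not depend on $\cH_i$. Every hyperedge deleted in the definition of $B_i$ is blocked, including those of $F$. The number $r(u)$ of blocked $k$-sets containing $u$ satisfies
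\[
\widehat\EX r(u)\le CD\sum_{h\ne i}\Gamma_{f^2}(u,x_h).
\]

Let $\Delta$ be the total number of $j$-sets and hyperedges in $A_i$ but not in $B_i$. Each of these is a blocked hyperedge or is reached from $x_i$ through one. Put $Q=q(1+c_0f+bf)$. Lemma~\ref{lem:BK}, applied to $\cH_i$ with the other copies fixed, gives
\[
\EX_{\cH_i}\big[\Delta e^{\theta|A_i|}\big]\le\sum_ur(u)\,Q\tau(x_i,u),\qquad
\EX_{\cH_i}\big[\Delta|A_i|e^{\theta|A_i|}\big]\le\sum_ur(u)\,\big(Q\tau(x_i,u)\big)'.
\]
By \eqref{eq:gq} and \eqref{eq:fprime}, $DQ=O(f)$ and $DQ'=O(f^3)$. Average over the other copies under $\widehat\Pr$. By \eqref{eq:Gamma}, the two right-hand sides become at most
\[
C\sum_{h\ne i}f\,\Gamma_{f^3}(x_i,x_h)=\too(\chi)\qquad\text{and}\qquad
C\sum_{h\ne i}\big(f^3\Gamma_{f^3}+f^2\Gamma_{f^4}\big)(x_i,x_h)=\too(\chi^3).
\]
If $i\notin S$, dividing the first bound by $g$ gives $\widehat\EX\Delta=\too(\chi)$. If $i\in S$, we divide by $f$ and use $v(A_i)\le1+c_0|A_i|$. This gives $\widehat\EX[\Delta/v(A_i)]=\too(1)$ and $\widehat\EX\Delta=\too(\chi^2)$.
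\end{proof}

\subsection{The generating function}

We call $F\subseteq\cH$ \emph{separated} if the $j$-subsets of its hyperedges lie in distinct components of $\cH-F$.

\begin{lem}\label{lem:gf}
Fix $A\ge1$. Uniformly for complex $z$ with $0\le\Re z\le\theta_1$ and $|\Im z|\le\Lambda^A\chi^{-2}$,
\[
f(z)=\chi(1-2\chi^2z)^{-1/2}+\too(\chi).
\]
\end{lem}

\begin{proof}
A \emph{tripod} is a family $F$ of $k$-sets with three terminals $(x_1,x_2,x_3)$ and a centre, of one of two types:
\begin{itemize}
\item $F=\{K\}$, the terminals are distinct $j$-subsets of $K$, and the centre is $K$;
\item $F=\{K_1,K_2,K_3\}$, any two $K_i$ meet in exactly the same $j$-set $u$, the terminals satisfy $u\ne x_i\subset K_i$, and the centre is $u$.
\end{itemize}
Summing over all possible tripods gives
\begin{equation}\label{eq:tripods}
\sum p^{|F|}=(c_0-1)\beta N+(1+O(1/n))\beta^3N=(1+\too(1))c_0N .
\end{equation}

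Let $\tri(\cC)$ count the choices of a separated tripod in $\cC$ and a triple $(y_1,y_2,y_3)$ with $y_i\lr x_i$ in $\cH-F$. Deleting the centre from the incidence graph leaves the $y_i$ in three different components. No second vertex has this property, since two of the $y_i$ are joined through the centre by a path avoiding it. The centre and the $y_i$ in turn determine the tripod, as the initial segments of the paths from the centre to the $y_i$. So each triple is counted at most once, and
\[
\tri(\cC)\le v(\cC)^2(v(\cC)-1)\le c_0v(\cC)^2|\cC| .
\]
Put $\theta=\Re z$ and $T(z)=(c_0N)^{-1}\EX\sum_\cC\tri(\cC)e^{z|\cC|}$. Since $f'(z)=N^{-1}\EX\sum_\cC v(\cC)^2|\cC|e^{z|\cC|}$, the difference $f'-T$ is a polynomial in $e^z$ with non-negative coefficients. Hence
\begin{equation}\label{eq:positive}
|f'(z)-T(z)|\le f'(\theta)-T(\theta).
\end{equation}

List the $j$-sets of a tripod as $x_1,\dots,x_m$, terminals first, and take $S=\{1,2,3\}$ in Section~\ref{sec:decouple}. The tripod contributes
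\[
(pe^z)^{|F|}\,\EX\Big[v(B_1)v(B_2)v(B_3)\,e^{z\sum_i|B_i|};\cE\Big]
\]
to $c_0NT(z)$. Replacing each $B_i$ by $A_i$ and dropping $\cE$ changes the integrand by at most $(1+|z|\chi^2)W\xi$. By Lemma~\ref{lem:decouple}, the expectation is therefore $f(z)^3g(z)^{m-3}+\too(\chi^3)$. Moreover $|g(z)-1|\le|z|g'(\theta)=\too(1)$ and $|f(z)|\le f(\theta)=\tO(\chi)$. So \eqref{eq:tripods} gives $T(z)=f(z)^3+\too(\chi^3)$.

This holds in particular at $\theta$, so the right-hand side of \eqref{eq:positive} is $\too(\chi^3)$ by Lemma~\ref{lem:apriori}. We have shown that
\[
f'(z)=f(z)^3+\too(\chi^3).
\]
Follow the segment from $0$ to $z$. As long as $|f|\ge\chi\Lambda^{-A}$, we have $(f^{-2})'=-2+\too(1)$, and thus
\[
\chi^2f(z)^{-2}=1-2\chi^2z+\too(1).
\]
This forces $|f|\ge c\chi\Lambda^{-A/2}$, so the condition holds on the whole segment. As $\Re(1-2\chi^2z)\ge1/(2\Lambda)$, the lemma follows.
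\end{proof}

\subsection{The Poisson limit}

We first show that order and size are nearly proportional. The nullity is at most the number of edges of the incidence graph that lie on cycles. It is therefore at most the number of triples $(K,x,y)$, with $x,y$ distinct $j$-subsets of $K$, for which $\{K\in\cH\}\circ\{x\lr y\}$ holds. By Lemmas~\ref{lem:BK} and~\ref{lem:two}, for $0\le\theta\le\theta_1$,
\begin{equation}\label{eq:nullity}
\EX\sum_\cC\nu(\cC)|\cC|e^{\theta|\cC|}\le\sum_{K,x,y}(q\tau(x,y))'\le CNf\Big(\frac1n+\frac{f^2}N\Big)=\too(N\chi).
\end{equation}
With \eqref{eq:markov} this gives, for fixed $\sigma$,
\begin{equation}\label{eq:nullity2}
\EX\sum_{|\cC|\ge s(\sigma)}\nu(\cC)=o(\chi^2).
\end{equation}

\begin{lem}\label{lem:tail}
For fixed $\sigma$ and $a\in\{0,1\}$, we have $\EX\sum_{|\cC|\ge s(\sigma)}\big(|\cC|/s(\sigma)\big)^a\to\kappa e^{-\sigma}$.
\end{lem}

\begin{proof}
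Write $r_\cC=|\cC|/(2\chi^2)$ and
\[
\phi(\zeta)=\frac{4c_0^2\chi^3}N\,\EX\sum_\cC r_\cC^2e^{\zeta r_\cC}.
\]
Every component satisfies $\big|v(\cC)^2-c_0^2|\cC|^2\big|\le2v(\cC)+2c_0\nu(\cC)|\cC|$. Hence \eqref{eq:nullity} and Lemma~\ref{lem:gf} give
\[
\phi(\zeta)=\chi^{-1}f\big(\zeta/(2\chi^2)\big)+\too(1)=(1-\zeta)^{-1/2}+\too(1)
\]
for $0\le\Re\zeta\le1-1/(2\Lambda)$ and $|\Im\zeta|\le2\Lambda^A$. By Cauchy's estimate on discs of radius $1/(2\Lambda)$, this relation may be differentiated twice at $\zeta=1-1/\Lambda+\mathrm it$ with $|t|\le\Lambda^A$.

The function $t\mapsto\phi'(1-1/\Lambda+\mathrm it)$ is the Fourier transform of the measure
\[
\mathsf m(I)=\frac{4c_0^2\chi^3}N\,\EX\sum_{r_\cC\in I}r_\cC^3e^{(1-1/\Lambda)r_\cC}.
\]
Its approximation $\frac12(1/\Lambda-\mathrm it)^{-3/2}$ is the transform of $\mathsf m_0(dr)=\pi^{-1/2}r^{1/2}e^{-r/\Lambda}dr$ on $(0,\infty)$. Both measures have total mass $\frac12\Lambda^{3/2}+\too(1)$.

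We use Esseen's smoothing inequality \cite[Section~XVI.3]{Fel}: if two probability measures have characteristic functions $\varphi$ and $\varphi_0$, and the second has density at most $C$, then for any $t_1>0$ their distribution functions differ by at most
\[
\frac1\pi\int_{-t_1}^{t_1}\Big|\frac{\varphi(t)-\varphi_0(t)}t\Big|\,dt+\frac{24C}{\pi t_1}.
\]
Apply it to the normalisations of $\mathsf m$ and $\mathsf m_0$, with $t_1=\Lambda^A$. The integrand is $\too(1)$ by the estimate for $\phi''$. Since $A$ is arbitrary, $\mathsf m(I)=\mathsf m_0(I)+\too(1)$ uniformly over intervals $I$.

Let $r_0=s(\sigma)/(2\chi^2)=\Lambda-\frac52\log\Lambda+\sigma+o(1)$. The expectation in the lemma equals
\[
\frac N{4c_0^2\chi^3}\int_{[r_0,\infty)}(r/r_0)^a\,r^{-3}e^{-(1-1/\Lambda)r}\,\mathsf m(dr).
\]
The integrand is decreasing and is $\tO(1/\lambda)$, so replacing $\mathsf m$ by $\mathsf m_0$ changes this expression by $\too(1)$. After the replacement it is $(1+o(1))\kappa\lambda r_0^{-5/2}e^{-r_0}$, which tends to $\kappa e^{-\sigma}$.
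\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:near}]
By \eqref{eq:nullity2}, the expected number of components with size at least $s(\sigma)$ and order less than $2\chi^2$ is $o(1)$. Fix $\sigma_1,\dots,\sigma_m$ and $0<\gamma<1/2$, and put
\[
h_i(\cC)=\frac{\one\{|\cC|\ge s(\sigma_i),\ v(\cC)\ge\chi^2\}}{v(\cC)},\qquad
h_i^-(\cC)=\frac{\one\{|\cC|\ge s(\sigma_i+\gamma),\ v(\cC)\ge2\chi^2\}}{v(\cC)}.
\]
Lemma~\ref{lem:tail} gives $N\EX h_i(\cC_x)\to\kappa e^{-\sigma_i}$ and $N\EX h_i^-(\cC_x)\to\kappa e^{-\sigma_i-\gamma}$.

Use Section~\ref{sec:decouple} with $F=\emptyset$, $S=[m]$ and $\theta=\theta_0$. The expected number of $m$-tuples of distinct components, the $i$-th of size at least $s(\sigma_i)$ and order at least $\chi^2$, is
\begin{equation}\label{eq:factorial}
\sum_{x_1,\dots,x_m\text{ distinct}}\EX\Big[\prod_ih_i(B_i);\cE\Big].
\end{equation}
Both $h_i(B_i)$ and $h_i^-(A_i)$ are at most
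\[
\chi^{-4}v(A_i)e^{\theta_0(|A_i|-s(\sigma_i))}=\tO\Big(\frac1{N\chi}\Big)v(A_i)e^{\theta_0|A_i|}.
\]
So, by Lemma~\ref{lem:decouple}, the event $\xi>\gamma$ contributes $o(N^{-m})$ to $\EX\prod_ih_i(B_i)$ and to $\EX\prod_ih_i^-(A_i)$. When $\xi\le\gamma$, the event $\cE$ holds and
\[
h_i^-(A_i)\le h_i(B_i)\le h_i(A_i)/(1-\gamma).
\]
The $A_i$ are independent and $\gamma$ is arbitrary, so \eqref{eq:factorial} tends to $\prod_i\kappa e^{-\sigma_i}$. These are the factorial moments of the claimed Poisson process, and the method of moments completes the proof.
\end{proof}

\section{Wheels: Proof of Lemma~\ref{lem:wheels}}\label{sec:wheels}

We keep the notation of Section~\ref{sec:near}, and evaluate weights at $\theta_0$ unless stated otherwise. Fix $\sigma$, put $s=s(\sigma)$, and call a component \emph{large} if its size is at least $s$. By Lemma~\ref{lem:near}, $\lim_n\Pr(L_m<s)$ tends to $0$ as $\sigma\to-\infty$, so it is enough to study large components. Note that $\alpha\sim2\Lambda\chi^2/n$.

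The matrix $(\#\{K:K\supseteq x\cup y\})_{x,y}$ has eigenvalues $\binom{k-i}{j-i}\binom{n-j-i}{k-j}$ with multiplicities $\binom ni-\binom n{i-1}$, for $0\le i\le j$; see \cite{Wil}. So $P$ has eigenvalues
\begin{equation}\label{eq:eigen}
\rho_0=1,\qquad\rho_i=\frac1{c_0}\left(\binom{k-i}{j-i}-1\right)+O(1/n)\quad(1\le i\le j),
\end{equation}
with the same multiplicities. There is a constant $\rho_*<1$ with $|\rho_i|\le\rho_*$ for $i\ge1$. We may therefore fix $\ell_1=\Theta(\log n)$ such that all entries of $P^{\ell_1}$ are at most $2/N$.

\subsection{Long wheels}

\begin{lem}\label{lem:long}
Whp no large component contains a wheel of length greater than $\ell_1$.
\end{lem}

\begin{proof}
We first show that $f_R=\tO(\min(R,\chi))$ for $R\ge2$. As in Sapozhnikov \cite{Sap}, delete each hyperedge with probability $1/R$. A path with at most $R$ hyperedges survives with probability at least $1/4$, so $f_R(0)\le4\chi((1-1/R)p)=O(R)$ by Lemma~\ref{lem:chi}. By \eqref{eq:fprime} and Lemma~\ref{lem:apriori},
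\[
1/f_R(\theta_0)\ge c/R-C\sqrt\Lambda/\chi .
\]
This proves the claim for $R\le\chi/\Lambda$. For larger $R$ we use $f_R\le f$.

Now let $R\ge\ell_1$. A wheel with length in $(R,2R]$ contains at least $R$ paths $u_0,K_1,u_1,\dots,K_{\ell_1},u_{\ell_1}$ for which
\[
\{K_1\in\cH\}\circ\dots\circ\{K_{\ell_1}\in\cH\}\circ\{u_{\ell_1}\lr_{2R}u_0\}
\]
holds. By \eqref{eq:markov} and Lemma~\ref{lem:BK}, the probability that a large component contains such a wheel is at most
\[
\tO\Big(\frac\chi{RN}\Big)\big(b^{\ell_1}\tr(P^{\ell_1}\tau_{2R})\big)'
\le\tO\Big(\frac\chi{RN}\Big)f\big(\ell_1f_{2R}+f_{2R}^2\big)
=\tO\Big(\frac{\chi^2\min(R,\chi)^2}{RN}\Big).
\]
Here we used \eqref{eq:gq}, \eqref{eq:fprime}, $b^{\ell_1}=O(1)$ and $\ell_1\le\min(R,\chi)$. The sum over $R=\ell_1,2\ell_1,4\ell_1,\dots$ is $\tO(\chi^3/N)=o(1)$.
\end{proof}

\subsection{Short wheels}

Let $w_\ell$ be the number of possible wheels of length $\ell\ge2$. Each gives $2\ell$ closed walks, so \eqref{eq:eigen} and $\rho_j=O(1/n)$ yield
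\begin{equation}\label{eq:trace}
2\ell w_\ell p_0^\ell\le\tr P^\ell\le1+Cn^{j-1}\rho_*^\ell .
\end{equation}
By \eqref{eq:markov} and Lemma~\ref{lem:BK}, a given wheel of length $\ell\le\ell_1$ lies in a large component with probability at most
\begin{equation}\label{eq:onewheel}
\tO(\chi/N)(q^\ell)'=\tO(\ell p_0^\ell\chi^2/N).
\end{equation}
If $j=1$, the expected number of such wheels is thus $\tO(\ell_1\chi^2/N)=o(1)$, and Lemma~\ref{lem:wheels} follows. From now on $j\ge2$, so that $\rho:=(k-j)/c_0<1$.

Two configurations account for almost all short wheels. A \emph{simple wheel} of length $\ell\ge3$ has hyperedges $I\cup\{v_i,v_{i+1}\}\cup Q_i$ for $i\in\mathbb Z/\ell\mathbb Z$. Here $|I|=j-1$ and $|Q_i|=k-j-1$, and the sets $I$, $\{v_i\}$ and $Q_i$ are all disjoint. It has order $c_0\ell$ and nullity $1$. By direct counting, the number $w_\ell^*$ of possible simple wheels satisfies, for $\ell\le\Lambda$,
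\begin{equation}\label{eq:simple}
2\ell w_\ell^*p_0^\ell=(1+O(\ell^2/n))\binom n{j-1}\rho^\ell .
\end{equation}
A \emph{twin} is a pair of distinct $k$-sets with exactly $j+1$ common vertices. It has order $2c_0+1-j$ and nullity $j$. Twins exist only if $k\ge j+2$, and then there are $(\frac12+o(1))\binom n{j+1}(\rho/n)^2p_0^{-2}$ of them.

Let $\cF_1$ be the set of possible simple wheels of length at most $\Lambda$, let $\cF_2$ be the set of possible twins, and put $\cF=\cF_1\cup\cF_2$. We write $F\ni x$ if $x$ is one of the $j$-sets of $F$. By symmetry and the counts above,
\begin{equation}\label{eq:rates}
\sum_{F\in\cF_d,\ F\ni x}p^{|F|}=\frac1N\sum_{F\in\cF_d}v(F)p^{|F|}=\frac{a_d+o(1)}{c_0n}\qquad(d=1,2).
\end{equation}
Indeed, the two sums are asymptotic to $\frac{jc_0}{2n}\sum_{\ell\ge3}\rho^\ell$ and, when twins exist, to $\frac{\rho^2(2c_0+1-j)}{2(j+1)n}$. In particular $\sum_{F\in\cF}p^{|F|}=O(N/n)$.

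\begin{lem}\label{lem:irregular}
The expected number of wheels of length at most $\ell_1$ that lie in a large component, but in no member of $\cF$, is $o(\alpha)$.
\end{lem}

\begin{proof}
By \eqref{eq:trace} and \eqref{eq:onewheel}, lengths above $\Lambda$ contribute $\tO((\ell_1+n^{j-1}\rho_*^\Lambda)\chi^2/N)=o(\alpha)$. For $3\le\ell\le\Lambda$, \eqref{eq:eigen} gives $\tr P^\ell=\binom n{j-1}\rho^\ell+O(n^{j-2})$. Comparing with \eqref{eq:simple}, we get $\ell(w_\ell-w^*_\ell)p_0^\ell=O(n^{j-2})$. A wheel of length $2$ that is not in a twin uses two $k$-sets with at least $j+2$ common vertices, and there are $O(n^{j-2}p_0^{-2})$ such wheels. By \eqref{eq:onewheel}, lengths up to $\Lambda$ therefore contribute $\tO(\chi^2/n^2)=o(\alpha)$.
\end{proof}

Call a component \emph{wild} unless it is a hypertree of size at most $\chi^{3/2}$. Call $F\in\cF$ \emph{clean} if its $j$-sets lie in distinct components of $\cH$, at most one of which is wild. Let $X_F$ be the total size of the components of $\cH$ that contain a $j$-set of $F$.

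\begin{lem}\label{lem:clean}
We have $\Pr(F\text{ is not clean},\ X_F\ge s-\Lambda)=\too(\chi^2/N)$ uniformly for $F\in\cF$.
\end{lem}

\begin{proof}
As $s-\Lambda\ge s(\sigma-1)$, by \eqref{eq:markov} it suffices to show that $\EX[X_Fe^{\theta_0X_F};F\text{ is not clean}]=\too(\chi)$. Let $r=O(\Lambda)$ be the order of $F$, and note that $g^r=O(1)$.

The event that two given $j$-sets $x\ne y$ of $F$ are connected contributes at most $(\tau(x,y)g^{r-2})'=\too(\chi)$. This follows from Lemma~\ref{lem:BK}, with the trivial links $\{u\lr u\}$ at the other $j$-sets, and Lemma~\ref{lem:two}.

If the components are distinct, they are dominated by independent ones as in Section~\ref{sec:decouple}. Being wild is an increasing property. So the event that two given components are wild contributes at most $(g_*^2g^{r-2})'=\tO(g_*\chi)$, where
\[
g_*=\EX[e^{\theta|\cC_x|};\cC_x\text{ is wild}]\le g'\chi^{-3/2}+2\Pr(\cC_x\text{ is wild}).
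\]
For $t\le n^{1/20}$ we have $\pi_t(\bar\beta)=(1+O(n^{-1/20}))\pi_t(1)$. Moreover $\sum_{t\ge0}\pi_t(1)=1$ and $\pi_t(1)=O(t^{-3/2})$. Hence \eqref{eq:coupling} gives $\Pr(\cC_x\text{ is wild})=O(n^{-1/40})$, and $g_*=\too(1)$. Summing over the $O(\Lambda^2)$ pairs finishes the proof.
\end{proof}

\subsection{The law of the nullity}

Let $Y_i$ be the sum of $\nu(F)$ over all $F\in\cF$ contained in $\cL_i$. We first claim that
\begin{equation}\label{eq:nuY}
(\nu(\cL_i)-Y_i)/\alpha\to0\qquad\text{in probability}.
\end{equation}
Wheels span the cycle space, so $\nu(\cL_i)-Y_i$ is at most the number of wheels of $\cL_i$ that lie in no member of $\cF$. Lemmas~\ref{lem:long} and~\ref{lem:irregular} bound this number.

For the other direction, note that a wheel using a hyperedge of a separated $F$ stays inside $F$. Each member of $\cF$ has a wheel through all of its hyperedges, and no member contains another. So distinct separated members share no hyperedge, and their cycle spaces are independent. Hence $Y_i-\nu(\cL_i)$ is at most $j$ times the number of non-separated members of $\cF$ in $\cL_i$. The event $F\subseteq\cH$ is independent of $\cH-F$. By Lemma~\ref{lem:clean}, the expected number of non-separated members in large components is therefore at most $\sum_Fp^{|F|}\too(\chi^2/N)=o(\alpha)$. This proves \eqref{eq:nuY}.

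We find the law of $(Y_1,\dots,Y_m)$ by inserting one member of $\cF$, in the spirit of the Stein--Chen method \cite{Chen}. For $t_1,\dots,t_m\ge0$ put
\[
\psi(\cH)=\one\{L_m\ge s\}\,e^{-\sum_ht_hY_h},\qquad\Phi=\EX\psi(\cH).
\]
Fix $i\le m$. Then $-\partial\Phi/\partial t_i=\sum_{F\in\cF}\nu(F)p^{|F|}\EX J_F$, where
\[
J_F=\one\{F\subseteq\cL_i(\cH\cup F)\}\,\psi(\cH\cup F).
\]
We compare $J_F$ with
\[
J_F^*=\#\{x\in\cL_i(\cH):F\ni x\}\;e^{-t_i\nu(F)}\,\psi(\cH).
\]
All error terms below are uniform in the $t_h$. Both variables are $O(\Lambda)$ and vanish unless $X_F\ge s-\Lambda$. By Lemma~\ref{lem:clean}, the event that $F$ is not clean contributes a total of $o(\alpha)$ to the sum, for either variable.

Suppose that $F$ is clean and has a $j$-set in a wild component. Inserting $F$ increases the size of that component by at most $\chi^{7/4}$ and creates no member of $\cF$ other than $F$. If $F$ is clean and meets no wild component, then $J_F=J_F^*=0$.

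Let $\mathcal G$ be the event that no component of $\cH$ has size in $[s-\chi^{7/4},s)$, and that the sizes of any two large components differ by more than $\chi^{7/4}$. By Lemma~\ref{lem:near}, $\mathcal G$ holds whp. On $\mathcal G$, inserting a clean $F$ creates no new large component and preserves the ranking of the large ones, so $J_F=J_F^*$.

To handle the complement of $\mathcal G$, put $s_-=s(\sigma-1)$ and $V=\sum_{|\cC|\ge s_-}|\cC|/s_-$. By Lemmas~\ref{lem:near} and~\ref{lem:tail}, $V$ converges in distribution to a Poisson variable and $\EX V$ converges to its mean. So $V$ is uniformly integrable. If $F$ is clean and $J_F+J_F^*>0$, then $F$ has a $j$-set in a component of size at least $s_-$. By \eqref{eq:rates},
\[
\sum_{F\text{ clean}}p^{|F|}(J_F+J^*_F)=O(\alpha V),
\]
so the complement of $\mathcal G$ also contributes $o(\alpha)$.

We may thus replace $J_F$ by $J^*_F$, and \eqref{eq:rates} gives
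\[
-\frac{\partial\Phi}{\partial t_i}=\frac{a_1e^{-t_i}+ja_2e^{-jt_i}+o(1)}{c_0n}\,\EX[v(\cL_i)\psi]+o(\alpha).
\]
By Lemma~\ref{lem:near} and \eqref{eq:nullity2}, $v(\cL_i)/(c_0n\alpha)\to1$ in probability, and this ratio is $O(V)$ when $\psi>0$. Hence
\[
-\frac{\partial\Phi}{\partial t_i}=\alpha\big(a_1e^{-t_i}+ja_2e^{-jt_i}\big)\Phi+o(\alpha).
\]
The coefficient of $\Phi$ is positive, so errors are not amplified when we integrate one coordinate at a time. We obtain
\[
\Phi=\Pr(L_m\ge s)\prod_{i\le m}\exp\Big(-\alpha a_1(1-e^{-t_i})-\alpha a_2(1-e^{-jt_i})\Big)+o\Big(\alpha\sum_it_i\Big).
\]

The function $\Phi$ differs from the Laplace transform of $(Y_1,\dots,Y_m)$ by at most $\Pr(L_m<s)$, and we now let $\sigma\to-\infty$. If $\alpha\to\alpha_0\in[0,\infty)$, we keep the $t_i$ fixed. In this case \eqref{eq:nuY} shows that $\nu(\cL_i)=Y_i$ whp, and parts (1) and (2) of Theorem~\ref{thm:structure} follow. If $\alpha\to\infty$, we keep the $\alpha t_i$ fixed and find that $Y_i/\alpha\to a_1+ja_2$ in probability, which gives part (3). The assertion on the lengths of wheels is Lemma~\ref{lem:long}.\qed

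\section{Concluding remarks}

\subsection{The critical window}

Two independent components of size about $\eps^{-2}$ are expected to share about $\eps^{-4}/N$ of their $j$-sets. An argument that requires them to be disjoint must therefore stop at the first condition in \eqref{eq:old}. Lemma~\ref{lem:decouple} allows them to meet and only bounds the proportion that is lost, for which $\eps^3N\to\infty$ suffices.

For $j\le3$, and for all $j$ when $\eps n/\log n\to\infty$, Corollary~\ref{cor:p0} makes the limit laws explicit. Otherwise they involve $p_c$, and we have determined only the order of $p_c/p_0-1$.

\subsection{Symmetry phenomenon}

It is natural to expect analogues of both theorems for the components other than the giant when $p=(1+\eps)p_c$, with $\eps-\log(1+\eps)$ in place of $\delta$. We do not prove this. Lemma~\ref{lem:BK} concerns increasing events, and lying outside the giant component is not one.

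\appendix
\section{Glossary}

\begin{tabular}{|l|l|l|}
\hline
\textbf{Symbol} & \textbf{Meaning} & \textbf{Section}\\
\hline
$|\cC|$, $v(\cC)$, $\nu(\cC)$ & Size, order and nullity of a component & 1\\
$\chi$, $p_c$ & Susceptibility and critical probability & 1\\
$\beta$, $\Lambda$, $s(\sigma)$ & $p/p_0$, $\log\lambda$, and the scale of the largest sizes & \ref{sec:main}\\
$P$, $\Gamma_a$ & Transition matrix on $j$-sets and comparison matrices & \ref{sec:tools}\\
$\tau$, $q$, $b$ & Weights of links, and $q/p_0$ & \ref{sec:tools}\\
$f$, $g$ & Generating functions of the size, with and without a factor $v$ & \ref{sec:tools}\\
$\tO$, $\too$ & Bounds up to powers of $\Lambda$ & \ref{sec:near}\\
$\cF$ & Twins, and simple wheels of length at most $\Lambda$ & \ref{sec:wheels}\\
\hline
\end{tabular}

\end{document}
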